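\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Toric manifolds become cohomologically rigid after blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove strong cohomological rigidity for all quasitoric manifolds over a large class of flag polytopes of dimension \(n\geq 3\).
The class contains the permutohedra of all irreducible types, the associahedra, and every polytope obtained from a simple polytope by truncating all faces.
We also show that an arbitrary toric manifold of dimension \(n\geq3\), once all its orbit closures are blown up, is determined up to isomorphism among toric manifolds by its integral cohomology ring.
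The same holds for the toric varieties of irreducible root systems of rank at least three.
\end{abstract}

\maketitle

\section{Introduction}

A toric manifold is a smooth complete complex toric variety.
Its topological counterpart, due to Davis and Januszkiewicz \cite{DJ}, is a quasitoric manifold: a closed smooth \(2n\)-manifold with a locally standard action of an \(n\)-torus whose orbit space is face-preserving homeomorphic to a simple polytope.
We call it \emph{standard} if the orbit space is diffeomorphic to the polytope.
Projective toric manifolds are standard quasitoric manifolds.

The cohomological rigidity problem of Masuda and Suh \cite{MS} asks whether these manifolds are classified by their integral cohomology rings.
Its strong form asks whether every ring isomorphism is induced by a homeomorphism or a diffeomorphism.
Wiemeler \cite{W2} proved that equivariantly homeomorphic quasitoric manifolds are diffeomorphic.
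He deduced that, if any two facets of the polytope meet, the ring together with the first Pontrjagin class leaves only finitely many diffeomorphism types.
In general, rigidity fails.
Fu, Gong, Ivanov and Li \cite{FGIL} recently found counterexamples for all \(n\geq 4\), among them quasitoric manifolds over cubes.

Here we show that this failure always disappears after blowing up.
This is a consequence of a rigidity theorem for a class of polytopes which we now describe.

Let \(K\) be a flag simplicial sphere of dimension \(n-1\geq 2\).
For distinct non-adjacent vertices \(i,j\), let \(\Lambda_{ij}=\lk i\cap\lk j\), and let \(O_{ij}\) be the set of vertices outside \(\Lambda_{ij}\cup\{i,j\}\).
If the link of a vertex \(b\) is a suspension \(\{i,j\}*L\), we call \(b\) a \emph{center} and \(i,j\) \emph{poles} of \(b\).
We say that \(K\) is \emph{taut} if
\begin{enumerate}
\item[(T1)] every \(O_{ij}\) spans a non-empty connected subcomplex;
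\item[(T2)] no vertex is both a center and a pole;
\item[(T3)] distinct centers with a common pole are not adjacent.
\end{enumerate}
A simple polytope is taut if its dual sphere is.
In terms of the polytope, a center is a facet which is combinatorially a prism \([0,1]\times Q\), and its poles are the facets which cut out the two ends.

\begin{theorem}
\label{thm:main}
Let \(M\) be a quasitoric manifold over a taut polytope, let \(M'\) be any quasitoric manifold, and let \(\varphi\colon H^*(M';\Z)\to H^*(M;\Z)\) be an isomorphism of graded rings.
Then the two orbit polytopes are combinatorially equivalent, \(\varphi\) is induced by a homeomorphism, and \(M\) and \(M'\) are diffeomorphic.
If both manifolds are standard, then \(\varphi\) is induced by a diffeomorphism.
\end{theorem}

The proof also gives a statement in the spirit of Petrie's conjecture.

\begin{cor}
\label{cor:petrie}
Let \(M\) be a \(2n\)-dimensional quasitoric manifold over a taut polytope.
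Let \(M'\) be any closed oriented \(2n\)-manifold with an effective smooth action of an \(n\)-torus.
Then every graded ring isomorphism \(H^*(M';\Z)\to H^*(M;\Z)\) preserves the Pontrjagin classes.
\end{cor}

Taut spheres are abundant.

\begin{prop}
\label{prop:examples}
The following spheres are taut:
\begin{enumerate}
\item the barycentric subdivision of any simplicial sphere of dimension at least two;
\item the Coxeter complex of an irreducible finite reflection group of rank at least three;
\item the dual of the associahedron of dimension at least three;
\item a flag \(2\)-sphere in which every induced \(4\)-cycle is a vertex link and no two vertices of degree four are adjacent;
\item a flag sphere of dimension at least two which satisfies the separable circuit condition of \cite{FMW};
\item the join of two taut spheres.
\end{enumerate}
\end{prop}

By (1), Theorem~\ref{thm:main} applies to every quasitoric manifold over a polytope obtained by truncating all faces of a simple polytope of dimension at least three.

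For toric manifolds one can say more.
Given a toric manifold \(X\), let \(\widehat X\) be obtained by blowing up the fixed points, then the strict transforms of the invariant curves, and so on.
Its fan is the barycentric subdivision of the fan of \(X\).
For a root system \(\Phi\), let \(X(\Phi)\) be the toric manifold defined by the Weyl chambers and the coweight lattice.
In type \(A\) this is the permutohedral variety.

\begin{theorem}
\label{thm:variety}
Let \(Y=\widehat X\) for a toric manifold \(X\) of dimension \(n\geq3\), or let \(Y=X(\Phi)\) for an irreducible root system of rank \(n\geq 3\).
Then every toric manifold \(Y'\) with \(H^*(Y';\Z)\cong H^*(Y;\Z)\) as graded rings is isomorphic to \(Y\) as a variety.

If \(n\geq 4\) or \(Y=X(\Phi)\), then every such ring isomorphism is induced by an isomorphism of varieties, possibly after multiplying it by \((-1)^k\) on \(H^{2k}\) for all \(k\).
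\end{theorem}

The closest earlier results are the following.
Buchstaber, Erokhovets, Masuda, Panov and Park \cite{BEMPP} proved rigidity over the three-dimensional Pogorelov polytopes.
Fan, Ma and Wang \cite{FMW} extended this to flag spheres of any dimension which satisfy the separable circuit condition.
These spheres have no centers, so this work applies to no barycentric subdivision, Coxeter complex or associahedron.
By a theorem of Delaunay \cite{De} (see also \cite{Ay}), it applies to no projective toric threefold.
Erokhovets \cite{Er} proved rigidity within the family of canonical quasitoric manifolds over ideal almost Pogorelov polytopes, which has one member for each polytope.
These polytopes fall under case (4) of Proposition~\ref{prop:examples}, and Theorem~\ref{thm:main} covers all quasitoric manifolds over them.
In other directions, rigidity is known for Bott manifolds \cite{CHJ}, for second Betti number two \cite{CP}, and for toric Fano manifolds of dimension at most four \cite{HKM,Ch}.
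Our theorems do not contain these last results, and by \cite{FGIL} Theorem~\ref{thm:main} cannot be extended to all flag polytopes.

The proofs in \cite{BEMPP,FMW,Er} go through the cohomology of moment-angle manifolds.
We use deformation theory instead.
The equivariant cohomology of \(M'\) is a flat deformation of the ring \(H^*(M)\), a point of view which goes back to Puppe \cite{Pu}.
We determine the relevant first-order deformations of \(H^*(M)\).
They come from the torus action on \(M\) or have the form \(x_ix_j=\epsilon x_b\), where \(b\) is a center with poles \(i,j\).
For face rings, deformations of the second kind appear in work of Altmann and Christophersen \cite{AC}.
We then show that they change the classes of the characteristic submanifolds only by elementary moves, and that each move is realized by a diffeomorphism.

\section{Background on spheres and quasitoric manifolds}
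\label{sec:background}

General references for this section are \cite{BP} and \cite{St}.

By a \emph{sphere} we mean a finite simplicial complex \(K\) of dimension \(n-1\) in which the link of every simplex \(\tau\), including \(\tau=\emptyset\), has the rational homology of \(S^{n-1-|\tau|}\).
Simplices with \(n\) vertices are \emph{chambers}, and those with \(n-1\) vertices are \emph{walls}.
Each wall lies in exactly two chambers.
The chambers containing a given simplex are connected to each other through walls containing it.
In particular, no proper subcomplex of \(K\) is a sphere of the same dimension.

Let \(V\) be the vertex set, and let \(K_W\) be the full subcomplex on \(W\subset V\).
We call \(W\) connected if \(K_W\) is.
Alexander duality gives
\begin{equation}
\label{eq:alex}
\tilde H_0(K_{V\setminus W};\Q)\cong \tilde H^{n-2}(K_W;\Q).
\end{equation}
Let \(N(v)\) be the set of vertices which are different from \(v\) and not adjacent to it.
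If \(K\) is flag, that is, if pairwise adjacent vertices always span a simplex, then links and stars are full subcomplexes.
In this case \(N(v)\) is non-empty, and it is connected by \eqref{eq:alex}.

Let \(S=\Q[x_v: v\in V]\) with \(\deg x_v=1\), let \(I\) be the Stanley--Reisner ideal of \(K\), and let \(R=S/I\).
For \(g\in S_1\) we write \(g(v)\) for the coefficient of \(x_v\).
Let \(\Theta\subset S_1\) be a subspace such that \(\theta\mapsto(\theta(v))_{v\in\sigma}\) is an isomorphism \(\Theta\to\Q^\sigma\) for every chamber \(\sigma\).
If a graded algebra \(A\) is identified with \(R/\Theta R\), we call the family \((u_v)\) of the images of the \(x_v\) a \emph{presentation} of \(A\) on \(K\).
We write \(u_\tau=\prod_{v\in\tau}u_v\).
The following facts are standard.
\begin{enumerate}
\item \(R\) is a free \(\Q[\Theta]\)-module, and \(\dim A\) is the number of chambers.
\item \(A\) is a Poincar\'e duality algebra with top degree \(n\).
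\item For every chamber \(\sigma\), the element \(u_\sigma\) is a basis of \(A_n\), and the \(u_v\) with \(v\notin\sigma\) form a basis of \(A_1\).
\end{enumerate}

\begin{lemma}
\label{lem:ann}
If \(K\) is flag, the annihilator of \(u_b\) is generated by the \(u_l\) with \(l\in N(b)\).
\end{lemma}
\begin{proof}
Eliminating \(x_b\) by a linear relation shows that \(A/(u_l:l\in N(b))\) has a presentation on \(\lk b\).
So its socle is spanned by \(u_\tau\), where \(\tau\) is a chamber of \(\lk b\).
Multiplication by \(u_b\) maps this algebra to \(A\) and does not kill the socle.
Hence it is injective.
\end{proof}

Let \(M\) be a toric or quasitoric manifold with characteristic vectors \(\lambda_v\in\Z^n\).
After halving degrees, the classes \(u_v\) dual to the characteristic submanifolds form a presentation of \(H^*(M;\Q)\).
Here \(\Theta\) consists of the forms \(\sum\theta(\lambda_v)x_v\) with \(\theta\) a linear function on \(\Q^n\).
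The same generators and relations describe \(H^*(M;\Z)\), and (3) holds over \(\Z\).
Moreover, \(p(M)=\prod(1+u_v^2)\).

Next we recall the smooth models.
Let \(P\) be a simple polytope, defined by one affine inequality \(\ell_v\geq0\) for each facet.
Its moment-angle manifold is
\[
\ZZ_P=\{z\in\C^V : \text{there is } p\in P \text{ with } |z_v|^2=\ell_v(p) \text{ for all } v\}.
\]
If \(M\) is quasitoric over \(P\), the torus \(H=\Hom(H^2(M;\Z),S^1)\) acts on the coordinate \(z_v\) through the character \(u_v\).
This action is free.
The quotient \(M(P,u)\) is a standard quasitoric manifold, and associated line bundles identify its second cohomology with the character group of \(H\).
The manifold \(M\) is equivariantly homeomorphic to \(M(P,u)\) by \cite{DJ}, and hence diffeomorphic to it by \cite[Theorem 1.1]{W2}.
So it suffices to prove Theorem~\ref{thm:main} for these models: any ring isomorphism can be transported to them along such diffeomorphisms.

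Replacing \(u_v\) by \(-u_v\) does not change the model, as one sees by conjugating \(z_v\).
Neither does replacing \(P\) by a combinatorially equivalent polytope \(P'\).
Indeed, a combinatorial equivalence is induced by a diffeomorphism \(\psi\colon P\to P'\) of manifolds with corners (\cite[Corollary 5.3]{W1}, \cite[Section 4]{Da}).
We have \(\ell'_v\circ\psi=e_v\ell_v\) with smooth positive functions \(e_v\), and \(z_v\mapsto\sqrt{e_v}\,z_v\) defines a \(T^V\)-equivariant diffeomorphism \(\ZZ_P\to\ZZ_{P'}\).

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout this section \(K\) is a taut sphere of dimension \(n-1\), and \((u_v)\) is a presentation of an algebra \(A\) on \(K\).
Let \(C_{ij}\) be the set of centers with poles \(i\) and \(j\).
Since \(K\) is flag, these are exactly the vertices of \(\Lambda_{ij}\) without a neighbor in \(O_{ij}\).
Let \(C_v\) be the set of centers which have \(v\) as a pole.
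Each \(b\in C_v\) has exactly one neighbor \(j\) in \(N(v)\), and then \(b\in C_{vj}\).

\begin{lemma}
\label{lem:comb}
\begin{enumerate}
\item Every \(N(v)\) has at least two elements, and some chamber is disjoint from \(\{v\}\cup C_v\).
\item Let \(i,j,k\) be distinct and pairwise non-adjacent. Then the set of vertices of \(\lk k\) outside \(\Lambda_{ij}\) is connected and meets every chamber containing \(k\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If \(N(v)=\{j\}\), then \(\lk j\subset\lk v\).
So these links are equal and \(O_{vj}\) is empty, contrary to (T1).
Hence the connected set \(N(v)\) contains an edge.
Any chamber containing this edge is disjoint from \(\{v\}\cup C_v\).

(2) A chamber which contains \(k\) and misses the set would have a wall lying in three chambers.
To prove connectedness we use the following observation.

\emph{If \(Z\subset\Lambda_{pq}\) is a full subcomplex with \(\tilde H^{n-3}(Z;\Q)\neq0\), then some vertex has link \(\{p,q\}*L\) with \(L\subset Z\).}

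Indeed, by \eqref{eq:alex} the set of vertices outside \(\{p,q\}*Z\) is disconnected.
By (T1), one of its components is disjoint from \(O_{pq}\).
This component lies in \(C_{pq}\), so by (T3) it is a single vertex.
This vertex has the required link.

Suppose now that the set in (2) is disconnected.
Alexander duality in \(\lk k\) shows that the observation applies to \(Z=\Lambda_{ij}\cap\lk k\).
We get a vertex \(b\) with \(\lk b=\{i,j\}*L\) and \(L\subset\lk k\).
Applying the observation to the sphere \(L\subset\Lambda_{ik}\), we get a vertex \(b'\neq b\) with \(\lk b'=\{i,k\}*L\).
Then \(\lk i\) contains the sphere \(\{b,b'\}*L\) and is therefore equal to it.
So the pole \(i\) is a center, contrary to (T2).
\end{proof}

The next proposition describes the first-order deformations of \(A\) of degree \(-1\).

\begin{prop}
\label{prop:def}
Suppose that elements \(f_{ij}=f_{ji}\in A_1\), \(j\in N(i)\), satisfy
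\begin{equation}
\label{eq:syz}
u_kf_{ij}=u_jf_{ik}\qquad\text{for all } j,k\in N(i).
\end{equation}
Then there are unique rational numbers \(c_v\) and \(\nu^b_{ij}\) such that, for all \(j\in N(i)\),
\[
f_{ij}=c_iu_j+c_ju_i+\sum_{b\in C_{ij}}\nu^b_{ij}u_b.
\]
\end{prop}
\begin{proof}
Fix \(i,j\) and a lift \(g\in S_1\) of \(f=f_{ij}\).
For a chamber \(\sigma\), let \(\theta_\sigma\in\Theta\) be the form which agrees with \(g\) on \(\sigma\).
If \(\rho\) is a wall of \(\sigma\) and \(\sigma'=\rho\cup\{v\}\) is the other chamber containing it, then
\(fu_\rho=(g-\theta_\sigma)(v)\,u_{\sigma'}\).
Hence \(fu_\rho=0\) implies \(\theta_\sigma=\theta_{\sigma'}\).

Let \(k\in O_{ij}\).
We claim that \(\theta_\sigma\) takes the same value \(\theta_k\) on all chambers which contain \(k\) and avoid \(i\) and \(j\).
By symmetry we may assume \(k\in N(i)\).
If \(k\) is adjacent to \(j\), let \(E\) be the set of vertices of \(\lk k\) which lie in \(N(j)\).
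It is connected because \(\lk k\) is a flag sphere.
If \(k\in N(j)\), let \(E\) be the connected set from Lemma~\ref{lem:comb}(2).

In both cases \(fu_ku_v=0\) for all \(v\in E\).
Indeed, if \(v\in N(j)\), then \(fu_ku_v=f_{ik}u_ju_v=0\).
Otherwise \(k\in N(j)\) and \(v\in N(i)\), and then \(fu_ku_v=f_{jk}u_iu_v=0\).
Thus \(\theta_\sigma\) is constant on the chambers containing the edge \(\{k,v\}\).
As \(E\) is connected, it is constant on all chambers which contain \(k\) and meet \(E\).
Every chamber which contains \(k\) and avoids \(j\) does meet \(E\), by flagness in the first case and by Lemma~\ref{lem:comb}(2) in the second.
This proves the claim.

Every edge \(\{k,v\}\) with \(v\neq i,j\) lies in a chamber avoiding \(i\) and \(j\).
To see this, take any chamber containing the edge and, if it contains \(j\), cross the wall opposite to \(j\).
The result does not contain \(i\), because \(k\in N(i)\).
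It follows that \(g\) and \(\theta_k\) agree at \(k\) and at \(v\), and that \(\theta_k=\theta_v\) if \(v\in O_{ij}\).
By (T1), all \(\theta_k\) are equal to a single form \(\theta\).
So \(g-\theta\) is supported on \(\{i,j\}\cup C_{ij}\), and
\[
f_{ij}=c_{ij}u_j+c_{ji}u_i+\sum_{b\in C_{ij}}\nu^b_{ij}u_b.
\]
The coefficients are unique, since the chambers just considered are disjoint from \(\{i,j\}\cup C_{ij}\).

If \(j,k\in N(i)\) are adjacent, then \eqref{eq:syz} reads \(c_{ij}u_ju_k=c_{ik}u_ju_k\), and \(u_ju_k\neq0\).
As \(N(i)\) is connected, \(c_{ij}\) depends only on \(i\).
\end{proof}

We can now compare \((u_v)\) with any other presentation.

\begin{prop}
\label{prop:pres}
Let \((u'_a)\) be a presentation of \(A\) on an arbitrary sphere \(K'\).
Then \(K'\) can be identified with \(K\) in such a way that
\begin{equation}
\label{eq:change}
u'_v=\varepsilon_v\Big(u_v+\sum_{b\in C_v}t_{vb}u_b\Big)
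\end{equation}
with rational numbers \(\varepsilon_v\neq0\) and \(t_{vb}\).
Moreover, for \(b\in C_{ij}\),
\begin{equation}
\label{eq:constraint}
u_b\,(t_{jb}u_i+t_{ib}u_j+t_{ib}t_{jb}u_b)=0.
\end{equation}
\end{prop}
\begin{proof}
Let \(S'=\Q[x'_a]\), \(I'\), \(R'\) and \(\Theta'\) belong to the second presentation.
The sphere \(K'\) has dimension \(n-1\), and it has the same numbers of vertices and of chambers as \(K\), because these numbers are determined by \(A\).

\emph{Step 1: Generators of \(I'\).}
Let \(J\) be the kernel of \(\Sym A_1\to A\).
It is generated by the quadrics \(u_iu_j\) with \(j\in N(i)\).
We have \(\Sym A_1=S'/\Theta'S'\), and \(J\cong I'/\Theta'I'\) because \(R'\) is free over \(\Q[\Theta']\) (compare \cite{CPS}).
So these quadrics lift uniquely to elements \(r_{ij}\in I'_2\), which generate \(I'\).
In particular, \(K'\) is flag.

For \(y\in(S'_1)^*\), let \(\partial_y\) be the derivative in the direction \(y\).
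The map \(I'\to A\), \(r\mapsto[\partial_yr]\), is \(S'\)-linear.
It therefore descends to a \(\Sym A_1\)-linear map \(J\to A\), and the classes \([\partial_yr_{ij}]\) satisfy \eqref{eq:syz}.
By Proposition~\ref{prop:def} there are linear forms \(\xi_v,\eta^b_{ij}\in S'_1\) with
\[
[\partial_yr_{ij}]=\xi_i(y)u_j+\xi_j(y)u_i+\sum_{b\in C_{ij}}\eta^b_{ij}(y)u_b
\qquad\text{for all } y.
\]
If \(y\) vanishes on \(\Theta'\), the left-hand side is \(u_i(y)u_j+u_j(y)u_i\).
By uniqueness, \(\xi_v\) is a lift of \(u_v\), and \(\eta^b_{ij}\in\Theta'\).
It follows that all partial derivatives of
\[
q_{ij}=r_{ij}-\xi_i\xi_j-\sum_{b\in C_{ij}}\eta^b_{ij}\xi_b
\]
lie in \(\Theta'\).
Hence \(q_{ij}\in\Sym^2\Theta'\).

Choose \(k\in N(i)\) with \(k\neq j\).
Computing \(-\xi_i\xi_j\xi_k\) in \(R'\) in two ways gives
\[
\xi_k\Big(q_{ij}+\sum_{b\in C_{ij}}\eta^b_{ij}\xi_b\Big)=\xi_j\Big(q_{ik}+\sum_{b\in C_{ik}}\eta^b_{ik}\xi_b\Big).
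\]
For \(b\in C_{ij}\) we have \(k\in N(b)\), and \(C_{bk}=\emptyset\) by (T2).
So \(\xi_b\xi_k=-q_{bk}\) in \(R'\), and similarly on the right-hand side.
Thus \(\xi_kq_{ij}\) and \(\xi_jq_{ik}\) agree in \(\Theta'^2R'/\Theta'^3R'\cong A\otimes\Sym^2\Theta'\).
The classes \(u_j,u_k\) are linearly independent, since a chamber containing \(i\) avoids \(j\) and \(k\).
Hence \(q_{ij}=0\), and
\begin{equation}
\label{eq:gens}
r_{ij}=\xi_i\xi_j+\sum_{b\in C_{ij}}\eta^b_{ij}\xi_b.
\end{equation}
In particular, \(\xi_b\xi_l\in I'\) whenever \(b\) is a center and \(l\in N(b)\).
By (T3), this applies to any two distinct elements of \(C_v\).

\emph{Step 2: The \(\xi_v\) form a basis of \(S'_1\).}
We first show that, for a center \(b\), the annihilator of \(\xi_b\) in \(R'\) is generated by the \(\xi_l\) with \(l\in N(b)\).
Let \(B\) be the quotient of \(R'\) by these elements.
Multiplication by \(\xi_b\) defines a map \(B\to R'\), which is injective modulo \(\Theta'\) by Lemma~\ref{lem:ann}.
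Lift a homogeneous basis of \(B/\Theta'B\) to generators of \(B\) over \(\Q[\Theta']\).
Their images are part of a basis of the free module \(R'\).
So \(B\to R'\) is injective, as required.

Suppose now that all \(\xi_v\) vanish at some \(y\neq0\).
By \eqref{eq:gens}, \(I'\) vanishes at \(y\).
So \(\tau=\{a:x'_a(y)\neq0\}\) is a non-empty simplex of \(K'\).
The space \(W=\partial_yI'_2\) is spanned by the variables \(x'_a\) with \(\tau\cup\{a\}\notin K'\).
It is non-zero because \(K'\) is not a cone.
It is also spanned by the forms
\(\partial_yr_{ij}=\sum_{b\in C_{ij}}\eta^b_{ij}(y)\xi_b\).
The \(\xi_b\) in such a sum involve pairwise disjoint sets of variables, since their pairwise products lie in the square-free monomial ideal \(I'\).
Hence \(\xi_b\in W\) for some center \(b\).
Then \(x'_\tau\xi_b=0\) in \(R'\), so \(x'_\tau\in I'+(\xi_l:l\in N(b))\).
This ideal vanishes at \(y\) and \(x'_\tau\) does not, a contradiction.
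So the \(\xi_v\) span \(S'_1\), and their number is \(\dim S'_1\).

\emph{Step 3: Recovering the variables.}
For \(b\in C_{ij}\), let \(t_{ib}\) be the coefficient of \(\xi_j\) in \(\eta^b_{ij}\).
Put
\[
\zeta_v=\xi_v+\sum_{b\in C_v}t_{vb}\xi_b.
\]
By (T2), the \(\zeta_v\) again form a basis of \(S'_1\).

Let \(E\subset(S'_1)^*\) be the \(n\)-dimensional coordinate subspace of a chamber of \(K'\).
In this paragraph and the next, all forms are restricted to \(E\), where \(I'\) vanishes.
Let \(\Sigma=\{v:\xi_v\neq0\}\).
It contains at most one element of each \(C_v\).
If \(p,q\in\Sigma\) are distinct and not adjacent, then by \eqref{eq:gens} there is \(b\in C_{pq}\cap\Sigma\) with \(\xi_p\xi_q=-\eta^b_{pq}\xi_b\).
So \(\xi_p\) or \(\xi_q\) is proportional to \(\xi_b\).
Remove from \(\Sigma\) every pole \(p\) for which \(\xi_p\) is proportional to \(\xi_b\) for some center \(b\in\Sigma\), and call the remaining set \(\sigma\).
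Its vertices are pairwise adjacent.
By (T2) it contains all centers in \(\Sigma\), so the \(\xi_v\) with \(v\in\sigma\) span \(E^*\).
Therefore \(\sigma\) is a chamber, and these forms are a basis of \(E^*\).
Every other non-zero \(\xi_v\) is a multiple of a basis element which belongs to a center.

We claim that \(\zeta_i=0\) for \(i\notin\sigma\).
Assume first that \(C_i\cap\Sigma=\emptyset\), so that \(\zeta_i=\xi_i\).
Since \(i\) is not adjacent to some vertex of \(\sigma\), the previous paragraph shows that \(i\notin\Sigma\), and the claim follows.
Otherwise there is a unique \(b\in C_i\cap\Sigma\), say \(b\in C_{ij}\).
The chamber \(\sigma\) contains \(b\) but not \(i\), so it contains \(j\).
Since \(\xi_i\xi_j=-\eta^b_{ij}\xi_b\) and \(\xi_j,\xi_b\) are independent, there is \(t\in\Q\) with
\begin{equation}
\label{eq:onE}
\xi_i=-t\xi_b,\qquad \eta^b_{ij}=t\xi_j.
\end{equation}
As \(j\) is not a center, comparing the coefficients of \(\xi_j\) in the second equation gives \(t=t_{ib}\).
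The first equation now says that \(\zeta_i=0\).

Thus \(E\) is the coordinate subspace of \(\sigma\) with respect to the coordinates \(\zeta_v\).
Since \(K\) and \(K'\) have equally many chambers, every chamber of \(K\) arises in this way.
In a sphere, each vertex is the intersection of the chambers containing it.
So in both coordinate systems the axes are exactly the one-dimensional intersections of the subspaces \(E\).
It follows that the \(x'_a\) are non-zero multiples of the \(\zeta_v\), and that the resulting bijection of vertices is an isomorphism \(K'\cong K\).
Reducing modulo \(\Theta'\) gives \eqref{eq:change}.

Finally, by \eqref{eq:onE} and its analogue with \(i\) and \(j\) interchanged, the quadric
\[
\xi_b\,(t_{jb}\xi_i+t_{ib}\xi_j+t_{ib}t_{jb}\xi_b-\eta^b_{ij})
\]
vanishes on every \(E\).
So it lies in \(I'\), and its image in \(A\) gives \eqref{eq:constraint}.
\end{proof}

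\begin{lemma}
\label{lem:int}
Suppose that the two presentations in Proposition~\ref{prop:pres} come from toric or quasitoric manifolds whose integral cohomology rings have been identified.
Then \(\varepsilon_v=\pm1\) and \(t_{vb}\in\Z\).
Moreover, \(t_{ib}=\pm t_{jb}\) for \(b\in C_{ij}\).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comb}(1), the classes \(u_w\) with \(w\in\{v\}\cup C_v\) are part of a \(\Z\)-basis of \(H^2\), and so are the corresponding \(u'_w\).
By \eqref{eq:change} and (T2), both families span the same rational subspace.
So the triangular matrix relating them is invertible over \(\Z\).
This gives the first two statements.

Write \(t=t_{ib}\) and \(t'=t_{jb}\).
By \eqref{eq:constraint}, if one of them is zero then so is the other.
Otherwise \eqref{eq:constraint} and (T3) give
\[
u_bu'_i=\pm\frac{t}{t'}\,u_bu_j,\qquad u_bu'_j=\pm\frac{t'}{t}\,u_bu_i.
\]
Choose a wall \(\rho\) containing \(b\) such that \(\rho\cup\{i\}\) and \(\rho\cup\{j\}\) are chambers.
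The class \(u'_\rho\) is divisible by \(u_b\), and both \(u'_\rho u'_i\) and \(u'_\rho u'_j\) generate \(H^{2n}\cong\Z\).
Hence \(u'_\rho u_j=\pm t'/t\) and \(u'_\rho u_i=\pm t/t'\).
Both numbers are integers, so \(t=\pm t'\).
\end{proof}

It remains to realize the changes \eqref{eq:change} geometrically.
Let \(K\) now be dual to a polytope \(P\), and consider a model \(M(P,u)=\ZZ_P/H\).

\begin{lemma}
\label{lem:move}
Let \(b\in C_{ij}\) and \(t\in\Z\) satisfy \(u_b(u_i+u_j+tu_b)=0\).
Put \(\hat u_i=u_i+tu_b\) and \(\hat u_j=u_j+tu_b\), and put \(\hat u_v=u_v\) for all other \(v\).
Then there is a diffeomorphism of \(\ZZ_P\) which carries the \(H\)-action with weights \(u_v\) to the \(H\)-action with weights \(\hat u_v\).
\end{lemma}
\begin{proof}
The \(u_l\) with \(l\in N(b)\) are part of a \(\Z\)-basis of \(H^2\).
So by Lemma~\ref{lem:ann} there are integers \(a_l\) with
\[
u_i+u_j+tu_b=\sum_{l\in N(b)}a_lu_l.
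\]

The facet \(F\) of \(P\) which belongs to \(b\) is combinatorially a prism \([0,1]\times Q\).
By Section~\ref{sec:background} there are \(T^V\)-equivariant diffeomorphisms
\[
\{z_b=0\}\cong\ZZ_F\times T^{N(b)}\cong S^3\times\ZZ_Q\times T^{N(b)}.
\]
Here the \(i\)-th and \(j\)-th circle factors rotate the coordinates \(w=(w_i,w_j)\) of \(S^3\subset\C^2\).
The equivariant map \(z_b\colon\ZZ_P\to\C\) is a submersion along its zero set.
Lifting radial paths with an invariant connection, we obtain for small \(\delta\) an equivariant identification
\[
\{|z_b|<\delta\}\cong D^2_\delta\times S^3\times\ZZ_Q\times T^{N(b)}
\]
with coordinates \((z_b,w,q,s)\).
Put \(\beta=z_b/|z_b|\) and \(\chi(s)=\prod s_l^{a_l}\).
These functions have \(H\)-weights \(u_b\) and \(u_i+u_j+tu_b\).

On \(\{|z_b|\geq\delta/2\}\), let \(\Psi\) multiply \(z_i\) and \(z_j\) by \(\beta^t\).
Choose a smooth function \(\alpha\) of \(|z_b|\) which equals \(\pi/2\) near \(0\) and vanishes for \(|z_b|\geq\delta/2\).
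On \(\{|z_b|<\delta\}\), let \(\Psi\) fix \(z_b,q,s\) and send \(w\) to
\[
\cos\alpha\cdot\beta^t\,(w_i,w_j)+\sin\alpha\cdot\chi(s)\,(\bar w_j,-\bar w_i).
\]
The vectors \((w_i,w_j)\) and \((\bar w_j,-\bar w_i)\) have equal length and are orthogonal for the Hermitian product.
So this formula defines an element of \(O(4)\), which depends smoothly on \(z_b\) and \(s\).
The two definitions agree where both apply, and \(\Psi\) is a diffeomorphism of \(\ZZ_P\).
Both summands of the first component have weight \(u_i+tu_b\), and both summands of the second have weight \(u_j+tu_b\).
Hence \(\Psi\) intertwines the two actions.
\end{proof}

In particular the second action is free.
So \(\Psi\) descends to a diffeomorphism \(M(P,u)\to M(P,\hat u)\) which induces the identity on the character group of \(H\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:background} we may assume that \(M=M(P,u)\) and \(M'=M(P',u')\).
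We identify their cohomology rings by \(\varphi\).
By Proposition~\ref{prop:pres}, the polytopes are combinatorially equivalent, so we may take \(P'=P\).
By Lemma~\ref{lem:int}, we may change the signs of the \(u'_v\) so that all \(\varepsilon_v=1\).

We use induction on the number of non-zero \(t_{vb}\).
If there are none, then \(u=u'\) and we are done.
Otherwise let \(b\in C_{ij}\) with \(t=t_{ib}\neq0\).
After replacing \(u_j\) and \(u'_j\) by their negatives if necessary, we have \(t_{jb}=t\).
Then \eqref{eq:constraint} is the hypothesis of Lemma~\ref{lem:move}, and we may replace \(u\) by \(\hat u\).
This sets \(t_{ib}\) and \(t_{jb}\) to zero in \eqref{eq:change} and leaves the other coefficients unchanged.
The remaining relations \eqref{eq:constraint} still hold, because \(u_bu_{b'}=0\) for every other center \(b'\) with pole \(i\) or \(j\).

We obtain a diffeomorphism \(M\to M'\) which induces \(\varphi\) in degree two, and hence in all degrees.
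\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:petrie}]
The action on \(M'\) has a fixed point, since \(\chi(M')\neq0\), and \(H^*(M';\Z)\) is generated in degree two.
By Masuda and Panov \cite{MP}, the action is locally standard and the orbit space is a homology polytope.
Its nerve is a sphere in our sense, and the characteristic submanifolds give a presentation \((u'_a)\) which has the integral properties listed in Section~\ref{sec:background}.
Restricting the equivariant Pontrjagin class to the fixed points shows that \(p(M')=\prod(1+u_a'^2)\).
Proposition~\ref{prop:pres}, Lemma~\ref{lem:int} and the induction above use only these properties of \((u'_a)\).
They show that \(M(P,u')\) is defined and diffeomorphic to \(M(P,u)\), by a map which induces the identity on cohomology.
So \(\prod(1+u_v'^2)=\prod(1+u_v^2)\).
\end{proof}

\section{The proof of Proposition~\ref{prop:examples}}
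\label{sec:examples}

Consider the following property of a flag sphere:
\begin{equation}
\label{eq:star}
\text{every \(\Lambda_{ij}\) is empty or contractible.}
\end{equation}
A sphere of dimension at least one with this property is not a suspension.
In dimension at least two it satisfies (T1), by \eqref{eq:alex}.
Note also that a join of flag spheres is a suspension with poles \(i,j\) if and only if one of its factors is.

(1) Let \(F,G\) be incomparable simplices of the original sphere.
Their common neighbors in the subdivision are the simplices contained in \(F\cap G\) or containing \(F\cup G\).
So \(\Lambda_{FG}\) is empty or a cone, and every barycentric subdivision satisfies \eqref{eq:star}.
The link of \(F\) is the join of the subdivisions of \(\partial F\) and of the original link of \(F\).
Hence the centers are the edges, with their two vertices as poles, and the walls, with their two chambers as poles.
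As \(n\geq3\), (T2) holds.
Centers with a common pole are simplices of the same dimension, which gives (T3).

(2) Coxeter complexes are flag.
The chambers containing a vertex \(i\) form a convex cone.
In the irreducible case this cone contains no line, since all its non-zero vectors have positive inner product with \(i\).
The cone over \(\Lambda_{ij}\) is the intersection of two such cones, so \eqref{eq:star} holds.

The link of a vertex of type \(s\) is the join of the Coxeter complexes of the components of the diagram with \(s\) removed.
Thus a vertex is a center exactly if its type is joined to a leaf \(r\) of the diagram, and the corresponding poles have type \(r\).
In a tree with at least three nodes, no leaf is joined to a leaf.
This gives (T2).
Centers with a common pole have the same type, which gives (T3).

(3) The sphere is the complex of pairwise non-crossing diagonals of an \((n+3)\)-gon.
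If \(n\geq2\), the quadrilateral spanned by two crossing diagonals \(i,j\) has a side which is a diagonal.
This side is a cone point of \(\Lambda_{ij}\), so \eqref{eq:star} holds.
The link of a diagonal is the join of the complexes of the two polygons which it bounds.
So the centers are the diagonals which cut off a quadrilateral, and their poles are the two diagonals of this quadrilateral.
A pole divides the polygon into a triangle and an \((n+2)\)-gon, so it is not a center if \(n\geq3\).
Two centers with a common pole cross.

(4) The centers are the vertices of degree four, so (T2) and (T3) hold, and the sphere is not a suspension.
Thus \(\Lambda_{ij}\) is a proper subcomplex of the cycle \(\lk i\).
Suppose that \(a\) and \(a'\) lie in different components of it.
Then \(i,a,j,a'\) is an induced \(4\)-cycle, and hence the link of a vertex.
This vertex joins \(a\) to \(a'\) in \(\Lambda_{ij}\), a contradiction.
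So \eqref{eq:star} holds.

(5) The separable circuit condition says the following.
For distinct non-adjacent vertices \(p,q\) and any third vertex \(i\), there is an induced cycle through \(p\) and \(q\) which avoids \(i\), and in which one of the two open arcs between \(p\) and \(q\) contains no neighbor of \(i\).

Suppose that \(O_{ij}\) is disconnected or that \(C_{ij}\neq\emptyset\).
In the first case take \(p,q\) in different components of \(O_{ij}\).
In the second take \(p\in C_{ij}\) and \(q\in N(p)\).
Both open arcs of a cycle as above must meet \(\Lambda_{ij}\cup\{j\}\).
Neither contains \(j\), since the cycle has no chords.
So both contain a neighbor of \(i\), a contradiction.
Hence there are no centers and every \(O_{ij}\) is connected.
It is also non-empty, since otherwise every vertex of \(\Lambda_{ij}\) would be a center.

(6) Non-adjacent vertices \(i,j\) of a join lie in the same factor.
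The sets \(O_{ij}\) and \(C_{ij}\) are the same as in that factor.
\qed

\section{The proof of Theorem~\ref{thm:variety}}

By Proposition~\ref{prop:examples}, the sphere \(K\) underlying the fan of \(Y\) is taut.
Identify the cohomology rings of \(Y\) and \(Y'\) by the given isomorphism, and let \(u_v\) and \(u'_v\) be the classes of the invariant divisors.
Proposition~\ref{prop:pres} and Lemma~\ref{lem:int} apply to them.

We first remove the coefficients \(t_{vb}\).
Suppose that \(\lk b=\{i,j\}*L\) and \(t_{ib}\neq0\).
By \eqref{eq:constraint} and Lemma~\ref{lem:ann}, there is a linear function \(\theta\) on \(\Q^n\) with
\begin{equation}
\label{eq:theta}
\theta(\lambda_i)=t_{jb},\quad \theta(\lambda_j)=t_{ib},\quad \theta(\lambda_b)=t_{ib}t_{jb}\neq0,\quad \theta(\lambda_l)=0\ \text{ for } l\in L.
\end{equation}
In particular, \(\lambda_b\) is not in the span of the \(\lambda_l\) with \(l\in L\).

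Let \(Y=X(\Phi)\).
We may assume that \(\lambda_b\) is the fundamental coweight \(\omega_s\) and that the poles have type \(r\).
Let \(W'\) be generated by the simple reflections other than \(r\) and \(s\), and let \(\omega\) be a fundamental coweight of a third type.
The \(W'\)-orbit of \(\omega\) consists of vectors \(\lambda_l\) with \(l\in L\).
Its sum is fixed by \(W'\), and also by the reflection \(r\), which commutes with \(W'\).
So the sum is a multiple of \(\omega_s\).
It is non-zero, because \(\langle\omega,\omega_s\rangle>0\).
This contradicts \eqref{eq:theta}, so all \(t_{vb}\) vanish.

Let \(Y=\widehat X\), so that \(\lambda_F=\sum_{v\in F}\lambda_v\) for every simplex \(F\) of the sphere of \(X\).
If \(b\) is a wall and the poles are its two chambers, then the vertices of \(b\) lie in \(L\), and \eqref{eq:theta} is impossible.
So \(b\) is the edge \(\{i,j\}\).
If \(n\geq4\), there is a simplex \(\{i,j,k,l\}\), and
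\[
\lambda_b=\lambda_{\{i,j,k\}}+\lambda_{\{i,j,l\}}-\lambda_{\{i,j,k,l\}}
\]
again contradicts \eqref{eq:theta}.

If \(n=3\), then \(\lambda_b=\lambda_i+\lambda_j\) gives \(t_{ib}t_{jb}=t_{ib}+t_{jb}\).
Together with \(t_{ib}=\pm t_{jb}\neq0\), this forces \(t_{ib}=t_{jb}=2\).
Put \(\tilde u_b=-u_b\) for the edges \(b\) at which this happens, and put \(\tilde u_v=\varepsilon_vu'_v\) for all other vertices \(v\) of \(K\).
Then
\[
\sum_v\lambda_v\otimes\tilde u_v=\sum_v\lambda_v\otimes u_v+\sum_{b=\{i,j\},\ t_{ib}=2}2(\lambda_i+\lambda_j-\lambda_b)\otimes u_b=0.
\]
Since \(\tilde u_v=\pm u'_v\), these classes also satisfy the Stanley--Reisner relations and generate the ring.
So \(u_v\mapsto\tilde u_v\) is an automorphism of \(H^*(Y;\Z)\).
In this case, and only in this case, we compose the given isomorphism with the inverse of this automorphism.

In all cases we now have \(u'_v=\varepsilon_vu_v\) with signs \(\varepsilon_v\).
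We show that these signs are equal.
In a toric manifold, \(u_\sigma\) evaluates to \(1\) on the fundamental class for every chamber \(\sigma\).
So the fundamental classes of \(Y\) and \(Y'\) differ by the factor \(\prod_{v\in\sigma}\varepsilon_v\).
Write \(\sigma=\tau\cup\{v,w\}\), and let the link of \(\tau\) be a cycle of length \(m\).
Then \(\sum_{l\in\lk\tau}u_l^2u_\tau\) evaluates to \(12-3m\), the sum of the self-intersection numbers of the invariant curves of a toric surface with \(m\) rays.
Comparing this with the same identity for \(Y'\) gives
\[
\varepsilon_v\varepsilon_w(12-3m)=12-3m.
\]
Hence \(\varepsilon_v=\varepsilon_w\) unless \(m=4\).
In a barycentric subdivision, \(m\geq6\) if \(v\) and \(w\) are consecutive in the chain \(\sigma\).
In a Coxeter complex, \(m\geq6\) if their types are joined in the diagram, which is connected.
So the signs are constant on every chamber, and therefore on \(K\).

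Thus the \(u_v\) and the \(u'_v\) satisfy the same linear relations.
The vectors \(\lambda_v\) and the vectors \(\lambda'_v\) each generate their lattice, so \(\lambda_v\mapsto\lambda'_v\) extends to an isomorphism of lattices, and hence of fans.
The resulting isomorphism \(Y\to Y'\) pulls \(u'_v\) back to \(u_v\).
Up to the common sign of the \(\varepsilon_v\), it induces the ring isomorphism under consideration.
\qed

\end{document}
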